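\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}
\newcommand{\dc}{d_{\mathrm c}}
\newcommand{\dl}{d_{\mathrm L}}
\newcommand{\da}{d_{\mathrm{ave}}}
\newcommand{\PL}{P_{\mathrm L}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Err}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The optimal error in averaging at two consecutive time steps}
\author{Claude}
\date{Autonomous unpublished manuscript}
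\maketitle

\begin{abstract}
Let $P$ be a finite irreducible reversible Markov chain. Write $\dc(t)$ for the total-variation distance to equilibrium of its continuous-time version, and $\da(t)$ for that of the average $(P^t+P^{t+1})/2$. Hermon and Peres solved a problem of Aldous and Fill by showing that $\da(t+m)-\dc(t)$ is at most $\sqrt t/m$, up to a logarithmic factor. We prove that for $1\le m\le t$ this difference is at most $C(1/m+e^{-cm^2/t})$, and that both terms are necessary. When $m\gg\sqrt{t\log t}$, its largest possible value is $(1+o(1))/(4em)$. We also find the asymptotically optimal answer to the problem of Aldous and Fill. It needs no time shift: if $\dc(t)\le\eps$, then $\da(\lceil t\rceil)\le(1+o(1))/(2e\log(1/\eps))$ as $\eps\to0$, and the constant $1/(2e)$ is best possible.
\end{abstract}

\section{Introduction}

Throughout, a \emph{chain} $(\Omega,P,\pi)$ consists of a finite set $\Omega$, an irreducible transition matrix $P$, and its stationary distribution $\pi$. All chains are \emph{reversible}, meaning that $P$ is self-adjoint on $L^2(\pi)$.

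There are three common ways to remove the effects of periodicity. The \emph{lazy chain} has transition matrix $\PL:=(I+P)/2$. The \emph{continuous-time chain} has kernel $H_t:=e^{-t(I-P)}$. The \emph{averaged chain} makes a single lazy step, so its kernel at time $n$ is $\PL P^n=(P^n+P^{n+1})/2$. For an initial distribution $\mu$, a real $t\ge0$ and $n\in\Z_+:=\{0,1,\dots\}$, put
\begin{gather*}
\dc(t,\mu):=\|\mu H_t-\pi\|_\TV,\qquad \dl(n,\mu):=\|\mu \PL^n-\pi\|_\TV,\\
\da(n,\mu):=\|\mu\PL P^n-\pi\|_\TV ,
\end{gather*}
where $\|\nu-\nu'\|_\TV:=\max_{B}(\nu(B)-\nu'(B))$. When $\mu$ is omitted, we take the maximum over $\mu$. Multiplying by a transition matrix that preserves $\pi$ cannot increase the distance to $\pi$. In particular, all three distances are non-increasing in time.

The following problem asks whether one lazy step is as effective as passing to continuous time.

\begin{question}[Aldous and Fill {\cite[Open Problem 4.17]{AF}}]
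Find $\phi:\R_+\to\Z_+$ and $\psi$, with $\phi(t)/t\to1$ as $t\to\infty$ and $\psi(\eps)\to0$ as $\eps\to0$, such that all chains satisfy
\begin{equation}\label{eq:AF}
\da(\phi(t))\le\psi(\dc(t))\qquad\text{for all }t\ge0 .
\end{equation}
\end{question}

Hermon and Peres \cite{HP} solved it. Their main theorem says that, for $0<\alpha\le1/2$,
\begin{equation}\label{eq:HP}
\da(t+m,\mu)\le\dc(t,\mu)+Ct^{-\alpha}\qquad\text{when }m\ge Ct^{1/2+\alpha}\sqrt{\alpha\log t},
\end{equation}
together with analogous comparisons involving the lazy chain. It yields \eqref{eq:AF} with $\psi(\eps)=\eps+C|\log(2\eps)|^{-\alpha}$ for each $\alpha<1/2$. They also gave an example in which the error is at least of order $1/m$, which is far below their upper bound. Our main result closes this gap.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that for every chain, every initial distribution $\mu$, and all $t\ge0$, $m>0$ and $0<\delta\le1$,
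\begin{align}
\dl(\lceil2t+m\rceil,\mu)&\le\dc(t,\mu)+C\exp\Big(-\frac{cm^2}{t+m}\Big),\label{eq:m1}\\
\da(\lceil t+m\rceil,\mu)&\le\dl(\lfloor2t\rfloor,\mu)+\frac{1+\delta}{4em}+C\exp\Big(-\frac{c\delta^2m^2}{t+m}\Big),\label{eq:m2}\\
\da(\lceil t+m\rceil,\mu)&\le\dc(t,\mu)+\frac{1+\delta}{4em}+C\exp\Big(-\frac{c\delta^2m^2}{t+m}\Big).\label{eq:m3}
\end{align}
Taking maxima, the same bounds hold for the worst-case distances.
\end{theorem}

\begin{remark}
For $m=s\sqrt t\le t$, the error terms stated in \cite{HP} have order $s^{-1}\sqrt{\log s}$. Here they become $e^{-cs^2}$ in \eqref{eq:m1}, and $(s\sqrt t)^{-1}+e^{-cs^2}$ in \eqref{eq:m2} and \eqref{eq:m3}. In particular, $t^{-\alpha}$ in \eqref{eq:HP} can be replaced by $t^{-1/2-\alpha}$.
\end{remark}

The next theorem shows that $\phi(t)=\lceil t\rceil$ is admissible in \eqref{eq:AF}, and identifies the best $\psi$ to first order. For $C>0$ and $0<\eps<1$ let
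\[
\psi_C(\eps):=\min\Big\{1,\ \frac1{2e\log(1/\eps)}+\frac{C}{(\log(1/\eps))^{9/8}}\Big\},
\]
and let $\psi_C(0):=0$ and $\psi_C(1):=1$.

\begin{theorem}\label{thm:AF}
There is an absolute constant $C$ such that for every chain, every $\mu$ and every $t\ge0$,
\begin{equation}\label{eq:AFopt}
\da(\lceil t\rceil,\mu)\le\psi_C(\dc(t,\mu)),\qquad\text{and hence}\qquad\da(\lceil t\rceil)\le\psi_C(\dc(t)).
\end{equation}
Conversely, if $\phi(t)/t\to1$ and \eqref{eq:AF} holds for all chains, then
\[
\liminf_{\eps\to0}\psi(\eps)\log(1/\eps)\ge\frac1{2e}.
\]
\end{theorem}

Behind both theorems is a general statement. When the spectrum is non-negative, a random running time can be replaced by a slightly larger deterministic one, at an exponentially small cost.

\begin{proposition}\label{prop:taub}
There is an absolute constant $C_1\in\mathbb N$ with the following property. Let $Q$ be a transition matrix on $\Omega$, not necessarily irreducible, which is reversible with respect to $\pi$ and has non-negative eigenvalues. Let $T=\xi_1+\dots+\xi_J$, where $J\ge1$ and the $\xi_i$ are i.i.d.\ with values in $\Z_+$. Suppose that $\E e^{|\xi_1-a|/h}\le30$ for some integers $a\ge0$ and $h\ge1$. Then for every distribution $\nu$,
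\[
\|\nu Q^{(a+C_1h)J}-\pi\|_\TV\le\|\nu\,\E[Q^T]-\pi\|_\TV+13e^{-J}.
\]
\end{proposition}

We turn to the sharpness of \eqref{eq:m3}. For positive integers $t,m$ define
\[
\Err(t,m):=\sup\big(\da(t+m,\mu)-\dc(t,\mu)\big),
\]
where the supremum is over all chains and all $\mu$.

\begin{theorem}\label{thm:sharp}
Let $1\le m\le t$.
\begin{itemize}
\item[(i)] For some absolute constants $c,C>0$,
\[
c\Big(\frac1m+e^{-Cm^2/t}\Big)\le\Err(t,m)\le C\Big(\frac1m+e^{-cm^2/t}\Big).
\]
\item[(ii)] If $t\to\infty$ and $m/\sqrt{t\log t}\to\infty$, then $\Err(t,m)=(1+o(1))/(4em)$.
\end{itemize}
Both statements also hold for the supremum of $\da(t+m)-\dc(t)$.
\end{theorem}

The continuous-time chain makes more than $t+s\sqrt t$ steps by time $t$ with probability roughly $e^{-s^2/2}$. One might guess that this probability is the true value of the Gaussian term. It is not, even at the exponential scale.

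\begin{proposition}\label{prop:half}
There is $c_0<1/2$ such that, for all sufficiently large $s$,
\[
\liminf_{t\to\infty}\Err(t,\lceil s\sqrt t\rceil)\ge e^{-c_0s^2}.
\]
\end{proposition}

We do not determine the best constant in this exponent. The value of $c$ given by our proof is very small.

Finally, let $t_{\mathrm c}(\eps,\mu)$ and $t_{\mathrm{ave}}(\eps,\mu)$ be the first times at which $\dc(\cdot,\mu)$ and $\da(\cdot,\mu)$, respectively, are at most $\eps$. Taking $\delta=1$ and $m$ a large multiple of $\sqrt{t\log(2/\eta)}+1/\eta$ in \eqref{eq:m3} gives the following.

\begin{corollary}
There is an absolute constant $C$ such that for every chain, every $\mu$ and all $\eps,\eta\in(0,1)$,
\[
t_{\mathrm{ave}}(\eps+\eta,\mu)\le t_{\mathrm c}(\eps,\mu)+C\sqrt{t_{\mathrm c}(\eps,\mu)\log(2/\eta)}+C/\eta .
\]
\end{corollary}

\subsection{Related work}

Peres and Sousi \cite{PS} proved that the averaged and lazy mixing times agree up to a constant factor. Chen and Saloff-Coste \cite{CS} proved that cutoff for the lazy chain is equivalent to cutoff in continuous time. To our knowledge, the bounds of \cite{HP} were the best available for the questions studied here. Comparisons in $L^2$ and in relative entropy appear in \cite{HP2}. The elementary spectral estimate behind our constant $1/(4e)$ is used there in the $L^2$ setting.

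The argument of \cite{HP} couples the chain to equilibrium at a random time. It then uses Stein's maximal inequality to bound the effect of changing that time. We instead show that a deterministic power of $Q$, applied to a non-negative function, already contains a large amount of randomness in time. The device of taking a minimum of nearby powers, splitting off an averaging operator, and iterating goes back to the proofs of the zero-two law by Ornstein and Sucheston \cite{OS} and Foguel \cite{F}. It is also akin to the extraction of a Bernoulli part in local limit theorems \cite{McD}. Here we apply it to functions rather than to operators, and use reversibility to make the remainder contract in $L^2$. A related effect of positivity combined with symmetry is Sa\u{g}lam's near log-convexity of $k\mapsto\langle u,P^kv\rangle$ for $u,v\ge0$ \cite{Sa}, though we do not use that result.

\section{A de-randomization inequality}\label{s:derand}

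In this section $Q$ is as in Proposition \ref{prop:taub}, and norms and inner products are taken with respect to $\pi$. Fix an integer $\ell\ge1$ and let
\[
S:=\frac1\ell\sum_{i=0}^{\ell-1}Q^i .
\]
Both $Q$ and $S$ are self-adjoint contractions of $L^2(\pi)$. They preserve positivity, constants and $\pi$-means.

\begin{lemma}\label{lem:one}
For every function $u\ge0$ there are functions $w,r\ge0$ such that
\[
Q^{8\ell}u=Sw+r,\qquad\|w\|_2\le\|u\|_2,\qquad\|r\|_2\le\tfrac1{16}\|u\|_2 .
\]
\end{lemma}

\begin{proof}
Define, pointwise,
\[
w:=\min_{7\ell<k\le8\ell}Q^ku,\qquad D:=\sum_{k=7\ell}^{8\ell-1}|Q^{k+1}u-Q^ku| .
\]
Then $0\le w\le Q^{8\ell}u$, so $\|w\|_2\le\|u\|_2$. For $0\le i<\ell$ we have $0\le Q^{8\ell-i}u-w\le D$. Hence
\[
r:=Q^{8\ell}u-Sw=\frac1\ell\sum_{i=0}^{\ell-1}Q^i(Q^{8\ell-i}u-w)
\]
satisfies $0\le r\le SD$. The spectrum of $Q$ lies in $[0,1]$, where $\lambda^k(1-\lambda)\le1/(ek)$. Therefore $\|r\|_2\le\|D\|_2\le\|u\|_2/(7e)\le\|u\|_2/16$.
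\end{proof}

Since the remainder is non-negative, the lemma can be applied to it again.

\begin{lemma}\label{lem:many}
For every $N\ge1$ and every $u\ge0$ there are $v,\rho\ge0$ such that
\[
Q^{32\ell N}u=S^{2N}v+\rho,\qquad\|v\|_2\le2^N\|u\|_2,\qquad\|\rho\|_2\le16^{-N}\|u\|_2 .
\]
\end{lemma}

\begin{proof}
We claim that for every $k\ge0$ we can write
\[
Q^{8\ell k}u=\sum_{j=0}^kS^ju_{k,j},\qquad u_{k,j}\ge0,\qquad\|u_{k,j}\|_2\le\binom kj16^{-(k-j)}\|u\|_2 .
\]
This is trivial for $k=0$. Given it for $k$, write $Q^{8\ell}u_{k,j}=Sw_j+r_j$ by Lemma \ref{lem:one}, and set $u_{k+1,j}:=w_{j-1}+r_j$, where $w_{-1}=r_{k+1}=0$. Pascal's rule gives the claim for $k+1$.

Now take $k=4N$ and put
\[
v:=\sum_{j\ge2N}S^{j-2N}u_{k,j},\qquad\rho:=\sum_{j<2N}S^ju_{k,j}.
\]
Then $\|v\|_2\le(17/16)^{4N}\|u\|_2\le2^N\|u\|_2$ and $\|\rho\|_2\le2^{4N}16^{-2N}\|u\|_2=16^{-N}\|u\|_2$.
\end{proof}

\begin{proposition}\label{prop:derand}
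For every distribution $\nu$ and every $N\ge1$,
\[
\|\nu Q^{32\ell N}-\pi\|_\TV\le\|\nu S^N-\pi\|_\TV+4e^{-N}.
\]
\end{proposition}

\begin{proof}
Fix $B\subset\Omega$. Let $(v,\rho)$ and $(v',\rho')$ be given by Lemma \ref{lem:many} for $u=1_B$ and $u=1_{B^c}$, respectively. The function $f:=v+v'-1$ satisfies $\|f\|_2\le3\cdot2^N$ and $S^{2N}f=-\rho-\rho'$. Thus
\[
\|S^Nf\|_2^2=\langle f,S^{2N}f\rangle\le6\cdot8^{-N}\le9e^{-2N}.
\]
Let $g:=\min\{1,S^Nv\}$, so that $0\le g\le1$. Since $v'\ge0$, we have $S^Nv-1\le S^Nf$, and so $g\ge S^Nv-|S^Nf|$. Consequently
\[
\E_\pi g\ge\E_\pi v-3e^{-N}=\pi(B)-\E_\pi\rho-3e^{-N}\ge\pi(B)-4e^{-N}.
\]
Moreover $Q^{32\ell N}1_B\ge S^{2N}v\ge S^Ng$ at every point of $\Omega$. Hence
\[
\nu Q^{32\ell N}(B)\ge\nu S^Ng\ge\E_\pi g-\|\nu S^N-\pi\|_\TV\ge\pi(B)-4e^{-N}-\|\nu S^N-\pi\|_\TV .
\]
Maximizing over $B$ completes the proof.
\end{proof}

\section{Proof of Proposition \ref{prop:taub}}

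Proposition \ref{prop:derand} handles sums of uniform random times. To pass to a general $T$, we show that such a sum is nearly a translate of $T$ plus an independent variable. We use standard tail bounds (see \cite[Appendix A]{AS}).

\begin{fact}\label{fact:LD}
Let $x>0$. If $Y$ is Poisson or binomial with mean $\theta$, then $\Prob[Y\le\theta-x]\le e^{-x^2/(2\theta)}$. If $Y\sim\mathrm{Bin}(M,1/2)$, then $\Prob[Y\ge M/2+x]\le e^{-2x^2/M}$.
\end{fact}

We identify a finite measure on $\Z$ with its generating function in the variable $z$, so that products denote convolutions. For probability measures $\alpha,\beta$ on $\Z$, write $\beta\prec_\eps\alpha$ if $\|\alpha-\beta\chi\|_\TV\le\eps$ for some probability measure $\chi$ on $\Z$. This relation is transitive and respects products, with the errors adding up in both cases. It is preserved by translating $\alpha$, and by substituting $z^k$ for $z$ on both sides, where $k$ is a non-zero integer. Let
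\[
U_\ell(z):=\frac{1+z+\dots+z^{\ell-1}}{\ell},\qquad G(z):=\frac1{2-z}=\sum_{k\ge0}2^{-k-1}z^k .
\]

\begin{lemma}\label{lem:geo}
For every $n\ge1$ we have $G^n\prec_{e^{-n}}\big(\frac{1+z}2\big)^{1000n}$.
\end{lemma}

\begin{proof}
Let $M:=1000n$ and $A(z):=(1+z)^M(2-z)^n=\sum_ka_kz^k$. Comparing coefficients in $(1+z)(2-z)A'=[M(2-z)-n(1+z)]A$ gives
\[
2(k+1)a_{k+1}=(2M-n-k)a_k-(M+n+1-k)a_{k-1},\qquad a_{-1}=0,\quad a_0>0 .
\]
Suppose that $k\le550n$, that $a_k>0$, and that $a_{k-1}\le\frac32a_k$. Then
\[
2(k+1)a_{k+1}\ge\tfrac12(M-5n+k-3)a_k\ge\tfrac43(k+1)a_k ,
\]
where the last step is equivalent to $5k\le2985n-17$. So $a_{k+1}\ge\frac23a_k$. By induction, $a_k>0$ for all $0\le k\le550n$.

The signed measure $\tilde\chi:=2^{-M}A$ has total mass $1$, and $G^n\tilde\chi=(\frac{1+z}2)^M$. By Fact \ref{fact:LD}, the mass $\eps$ of its negative part satisfies
\[
\eps\le2^{-M}\sum_{k>550n}|a_k|\le3^n\,\Prob[\mathrm{Bin}(M,1/2)>549n]\le3^ne^{-4.8n}\le e^{-n}.
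\]
The probability measure $\chi:=\tilde\chi_+/(1+\eps)$ is at $\ell^1$ distance $2\eps$ from $\tilde\chi$, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem:factor}
Let $C_0:=4\cdot10^6$, and let $h,J\ge1$ be integers. If $\gamma$ is the law of an integer-valued variable $Y$ with $\E e^{|Y|/h}\le30$, then $\gamma^J\prec_{3e^{-J}}U_{2h}^{C_0J}$.
\end{lemma}

\begin{proof}
Let $\beta:=U_h(z)G(z^h)G(z^{-h})$. At $k=jh+i$, where $j\in\Z$ and $0\le i<h$, the mass of $\beta$ is $2^{-|j|}/(3h)$. The mass of $\gamma U_h$ at the same point is
\[
\frac1h\Prob[k-h<Y\le k]\le\frac1h\Prob[|Y|\ge(|j|-1)h]\le\frac{30e^{1-|j|}}h\le\frac{82\cdot2^{-|j|}}h .
\]
So $\beta=p\gamma U_h+(1-p)\beta'$, where $p=1/250$ and $\beta'$ is a probability measure. Let $n:=2000J$ and expand $\beta^n$ binomially. Apart from terms of total mass $\Prob[\mathrm{Bin}(n,p)<J]$, every term contains the factor $\gamma^J$. Since $np=8J$, Fact \ref{fact:LD} gives $\gamma^J\prec_{e^{-J}}\beta^n$.

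Next apply Lemma \ref{lem:geo} with $z^h$ and with $z^{-h}$ in place of $z$. As $1+z^{-h}$ is a translate of $1+z^h$, we obtain
\[
\beta^n\prec_{2e^{-n}}U_h^{2000n}\Big(\frac{1+z^h}2\Big)^{2000n}=U_{2h}^{C_0J}.
\]
The lemma follows by transitivity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:taub}]
Put $\ell:=2h$ and $N:=C_0J$, and let $\Sigma$ have law $U_\ell^N$. In the notation of \S\ref{s:derand}, $\E[Q^\Sigma]=S^N$. By Lemma \ref{lem:factor} there is an integer-valued $V$, independent of $T$, such that the laws of $T-aJ+V$ and $\Sigma$ are within $3e^{-J}$ in total variation.

We first shift $V$ to make it non-negative. Jensen's inequality gives $\E|\xi_1-a|\le h\log30\le4h$, so $\Prob[T-aJ\le8hJ]\ge1/2$. Since $\Sigma\ge0$,
\[
\tfrac12\Prob[V<-8hJ]\le\Prob[T-aJ+V<0]\le3e^{-J}.
\]
Let $V':=\max\{V+8hJ,0\}$. The laws of $T+V'$ and $(a+8h)J+\Sigma$ are then within $9e^{-J}$. Therefore
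\[
\|\nu Q^{(a+8h)J}S^N-\pi\|_\TV\le\|\nu\,\E[Q^T]\,\E[Q^{V'}]-\pi\|_\TV+9e^{-J}\le\|\nu\,\E[Q^T]-\pi\|_\TV+9e^{-J}.
\]
Now apply Proposition \ref{prop:derand} to the distribution $\nu Q^{(a+8h)J}$. This proves the claim with $C_1:=8+64C_0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

If $X\sim\mathrm{Pois}(\theta)$ and $h\ge\max\{1,\sqrt\theta\}$, then the inequality $e^x-1-x\le x^2$ for $|x|\le1$ gives
\begin{equation}\label{eq:mgf}
\E e^{|X-\theta|/h}\le2e^{\theta/h^2}\le2e .
\end{equation}

\begin{proof}[Proof of \eqref{eq:m1}]
Let $J:=\lfloor cm^2/(t+m)\rfloor$. If $J=0$, the bound is trivial once $C\ge e$. Otherwise let $\theta:=2t/J$, and apply Proposition \ref{prop:taub} with
\[
Q=\PL,\qquad\xi_1\sim\mathrm{Pois}(\theta),\qquad a=\lfloor\theta\rfloor,\qquad h=\lfloor\sqrt\theta\rfloor+1 .
\]
The moment condition holds by \eqref{eq:mgf}, and $\E[Q^T]=e^{-2t(I-\PL)}=H_t$. If $c$ is small enough, then
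\[
(a+C_1h)J\le2t+C_1(\sqrt{2tJ}+J)\le2t+C_1(\sqrt{2c}+c)m\le2t+m .
\]
Hence $\dl(\lceil2t+m\rceil,\mu)\le\dc(t,\mu)+13e^{-J}$.
\end{proof}

For the averaged chain we use Proposition \ref{prop:taub} with $Q=P^2$, so we need a random time that is always even. Let
\[
K_s:=\cosh(sP)/\cosh s .
\]
This is the kernel of the chain run for a $\mathrm{Pois}(s)$ number of steps, conditioned to be even. The next lemma bounds the cost of this conditioning, and is the source of the term $1/(4em)$.

\begin{lemma}\label{lem:parity}
For all $t\ge0$ and $\tau>0$,
\[
\|\mu K_{t+\tau}\PL-\pi\|_\TV\le\dc(t,\mu)+\frac1{4e\tau}+2e^{-2\tau}.
\]
\end{lemma}

\begin{proof}
The semigroup $\tilde H_s:=e^{-s(I+P)}$ satisfies $|\tilde H_s|\le H_s$ entrywise, and $H_s+\tilde H_s=(1+e^{-2s})K_s$. Let $\nu:=\mu H_t$ and $\sigma:=\mu\tilde H_t$, so that $|\sigma|\le\nu$. Define pointwise $\nu_1:=\min\{\nu,\pi\}$ and $\sigma_1:=\sigma\nu_1/\nu$, with $0/0=0$. Then $|\sigma_1|\le\pi$ and $|\sigma-\sigma_1|\le\nu-\nu_1$. The latter inequality implies $(\nu-\nu_1)H_\tau+(\sigma-\sigma_1)\tilde H_\tau\ge0$. Hence, for every $B\subset\Omega$,
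\begin{equation}\label{eq:split}
(1+e^{-2(t+\tau)})\,\mu K_{t+\tau}\PL1_B\ge\nu_1H_\tau\PL1_B+\sigma_1\tilde H_\tau\PL1_B .
\end{equation}
The measure $\pi-\nu_1$ is non-negative and has mass $\dc(t,\mu)$. So the first term on the right is at least $\pi(B)-\dc(t,\mu)$.

The eigenvalues of $\tilde H_\tau\PL$ have the form $\frac x2e^{-\tau x}$ with $x\in[0,2]$, and thus lie in $[0,1/(2e\tau)]$. Write $1_B=\frac12+(1_B-\frac12)$ and note that $\|1_B-\frac12\|_2=\frac12$. Since $|\sigma_1|\le\pi$,
\[
|\sigma_1\tilde H_\tau\PL1_B|\le\|\tilde H_\tau\PL1_B\|_2\le\frac{e^{-2\tau}}2+\frac1{4e\tau}.
\]
Finally, the left side of \eqref{eq:split} is at most $\mu K_{t+\tau}\PL1_B+e^{-2\tau}$. Maximize over $B$.
\end{proof}

\begin{lemma}\label{lem:even}
Let $s\ge1$, and let $J,n$ be integers with $1\le J\le\sqrt s$ and $n\ge s+4C_1\sqrt{sJ}$. Then
\[
\da(n,\mu)\le\|\mu K_s\PL-\pi\|_\TV+14e^{-J}.
\]
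\end{lemma}

\begin{proof}
Let $\theta:=s/J$, so $\theta\ge J$. Let $2\xi_1$ be a $\mathrm{Pois}(\theta)$ variable conditioned to be even, an event of probability at least $1/2$. Take $a:=\lfloor\theta/2\rfloor$ and $h:=\lceil\sqrt\theta\rceil\le2\sqrt\theta$. By \eqref{eq:mgf}, $\E e^{|\xi_1-a|/h}\le4e^2<30$. For $Q=P^2$ we have $\E[Q^T]=K_\theta^J$, and $2(a+C_1h)J\le n$. Proposition \ref{prop:taub} with $\nu=\mu\PL$ gives
\[
\da(n,\mu)\le\|\mu K_\theta^J\PL-\pi\|_\TV+13e^{-J}.
\]
It remains to compare $K_\theta^J$ with $K_s$. In the identity
\[
\cosh(\theta z)^J=2^{-J}\sum_{j=0}^J\binom Jj\cosh((J-2j)\theta z),
\]
every term has non-negative Taylor coefficients. The terms $j=0$ and $j=J$ add up to $2^{1-J}\cosh(sz)$. Hence $K_\theta^J=qK_s+(1-q)K'$ for some transition matrix $K'$, where
\[
q=\frac{2^{1-J}\cosh s}{(\cosh\theta)^J}=\frac{1+e^{-2s}}{(1+e^{-2\theta})^J}\ge1-Je^{-2J}\ge1-e^{-J}.\qedhere
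\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:m3}]
Let $\kappa:=c\delta^2m^2/(t+m)$, where $c$ is small. As before we may assume that $\kappa\ge1$, which forces $\delta m\ge1/c$. Put
\[
\tau:=(1-\delta/4)m,\qquad s:=t+\tau,\qquad J:=\lfloor\min\{\kappa,\sqrt s\}\rfloor\ge1 .
\]
Then $4C_1\sqrt{sJ}\le4C_1\sqrt c\,\delta m\le\delta m/4$, so Lemma \ref{lem:even} applies with $n=\lceil t+m\rceil$. Also $1/\tau\le(1+\delta/3)/m$. Together with Lemma \ref{lem:parity}, this gives
\[
\da(\lceil t+m\rceil,\mu)-\dc(t,\mu)\le\frac{1+\delta/3}{4em}+14e^{1-\kappa}+\big[2e^{-2\tau}+14e^{1-\sqrt\tau}\big].
\]
Since $\tau\ge3m/4$, the bracket is at most $C_2/m^2$ for an absolute constant $C_2$. For small $c$ we have $C_2/m^2\le C_2c\delta/m\le(2\delta/3)/(4em)$, and \eqref{eq:m3} follows.
\end{proof}

\begin{proof}[Proof of \eqref{eq:m2}]
We combine \eqref{eq:m3} with the easy converse direction, as in \cite{HP}. Let $u:=\delta m/4$. The kernel $H_{t+u}$ runs the lazy chain for a $\mathrm{Pois}(2t+2u)$ number of steps. By convexity and Fact \ref{fact:LD},
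\[
\dc(t+u,\mu)\le\dl(\lfloor2t\rfloor,\mu)+e^{-u^2/(t+u)}.
\]
Apply \eqref{eq:m3} with $(t+u,m-u,\delta/2)$ in place of $(t,m,\delta)$. Since $(1+\delta/2)/(1-\delta/4)\le1+\delta$, we obtain \eqref{eq:m2} after adjusting $c$ and $C$.
\end{proof}

\section{Proof of Theorem \ref{thm:AF}}

To remove the time shift, we show that if $\dc(t,\mu)$ is small, then the distance was already small somewhat earlier.

\begin{lemma}\label{lem:back}
Suppose that $\dc(t,\mu)\le e^{-\Lambda}$, where $\Lambda>0$.
\begin{itemize}
\item[(i)] If $0\le m\le t$, then $\dc(t-m,\mu)\le e^{2m-\Lambda}$.
\item[(ii)] If $\Lambda\le t$, then $\dc(t-\sqrt{t\Lambda}/8,\mu)\le e^{-\Lambda/4}$.
\end{itemize}
\end{lemma}

\begin{proof}
The matrix $H_z=e^{-z}\sum_kz^kP^k/k!$ is defined for all complex $z$. Multiplying a signed measure by $H_{-m}$ increases its $\ell^1$ norm by a factor of at most $e^{2m}$, which gives (i).

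For (ii) we use the classical two-constants argument. Fix $B\subset\Omega$, and let $F(z):=(\mu-\pi)H_z1_B$. This function is entire and satisfies $|F(z)|\le e^{|z|-\operatorname{Re}z}$. For real $x\ge t$ we have $|F(x)|\le e^{-\Lambda}$. Let $R:=\sqrt{t\Lambda}/2\le t/2$. If $|z-t|\le R$, then
\[
|z|-\operatorname{Re}z\le\frac{(\operatorname{Im}z)^2}{2\operatorname{Re}z}\le\frac{R^2}t=\frac\Lambda4 .
\]
Consider the subharmonic function $\log|F(t-R\zeta^2)|$ on the half-disc $\{|\zeta|<1,\ \operatorname{Re}\zeta>0\}$. It is at most $-\Lambda$ on the diameter and at most $\Lambda/4$ everywhere. The bounded harmonic function $\omega(\zeta):=\frac4\pi\operatorname{Re}\arctan\zeta$ equals $0$ on the diameter and $1$ on the semicircle, and $\omega(1/2)<0.6$. By the maximum principle, for which the two corners may be ignored,
\[
\log|F(t-R/4)|\le-\Lambda+\tfrac54\Lambda\,\omega(1/2)\le-\Lambda/4 .
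\]
Maximize over $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AF}]
If $\dc(t,\mu)=0$, then $\mu=\pi$ because $H_t$ is invertible. Otherwise write $\dc(t,\mu)=e^{-\Lambda}$. By increasing $C$ we may assume that $\Lambda$ is large. Let $m_0:=\Lambda/2-\log\Lambda$. There are three cases.

If $t\le m_0$, then Lemma \ref{lem:back}(i) gives $\da(\lceil t\rceil,\mu)\le\dc(0,\mu)\le\Lambda^{-2}$.

If $m_0<t\le\Lambda^{3/2}$, then Lemma \ref{lem:back}(i) gives $\dc(t-m_0,\mu)\le\Lambda^{-2}$. Apply \eqref{eq:m3} at time $t-m_0$, with $m=m_0$ and $\delta=\Lambda^{-1/8}$. Since $\delta^2m_0^2/t\ge\Lambda^{1/4}/9$,
\[
\da(\lceil t\rceil,\mu)\le\Lambda^{-2}+\frac{1+\Lambda^{-1/8}}{4em_0}+Ce^{-c\Lambda^{1/4}/9}=\frac1{2e\Lambda}+O(\Lambda^{-9/8}).
\]

If $t>\Lambda^{3/2}$, let $m:=\sqrt{t\Lambda}/8\ge\Lambda^{5/4}/8$. Lemma \ref{lem:back}(ii) and \eqref{eq:m3} with $\delta=1$ give
\[
\da(\lceil t\rceil,\mu)\le e^{-\Lambda/4}+\frac1{2em}+Ce^{-c\Lambda/64}=O(\Lambda^{-5/4}).
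\]
This proves the first inequality in \eqref{eq:AFopt}. The second follows because $\psi_C$ is non-decreasing.

For the converse, let $t\ge1$ and consider the symmetric two-state chain with second eigenvalue $-1+1/t$. For this chain,
\[
\dc(t)=\tfrac12e^{1-2t},\qquad\da(\phi(t))=\frac1{4t}\Big(1-\frac1t\Big)^{\phi(t)}=\frac{1+o(1)}{4et}\quad(t\to\infty).
\]
Every small $\eps$ equals $\frac12e^{1-2t}$ for some $t$, and then $t\sim\frac12\log(1/\eps)$. So \eqref{eq:AF} forces $\psi(\eps)\ge(1+o(1))/(2e\log(1/\eps))$.
\end{proof}

\section{Examples}

Below, $(N_t)$ is a Poisson process of rate $1$. The first example is a simplified variant of the birth and death chains in \cite{HP}.

\subsection{Proof of Theorem \ref{thm:sharp}}

The upper bounds follow from \eqref{eq:m3}. For (i) take $\delta=1$. For (ii) take an arbitrary fixed $\delta$, and note that the exponential term is eventually at most $t^{-2}$. It suffices to prove the lower bounds for the worst-case distances.

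Fix $k\in\Z_+$ and $\lambda\in(-1,0]$. On $\{0,\dots,k+1\}$, let $P_0$ move from $i$ to $i+1$ for $i<k$, and act on $\{k,k+1\}$ as the symmetric two-state chain with second eigenvalue $\lambda$. Its unique stationary distribution $\pi_0$ is uniform on $\{k,k+1\}$. Let $P_\eta$ follow $P_0$ with probability $1-\eta$, and otherwise move from $i$ to $\max\{i-1,0\}$. For $0<\eta<1$ this is an irreducible birth and death chain, so it is reversible. As $\eta\to0$, its distances at any fixed time converge to those of $P_0$. We may therefore compute with $P_0$.

Start at $k-j$, where $0\le j\le k$. After $n\ge j$ steps the law is $\pi_0+\frac12\lambda^{n-j}(\delta_k-\delta_{k+1})$. Let $\Gamma_j$ be the time of the $j$th jump of $(N_t)$, with $\Gamma_0=0$. Since $\lambda\le0$, the continuous-time distance at time $t$ is at most
\[
\Prob[N_t<j]+\E[e^{-(1-\lambda)(t-\Gamma_j)};\Gamma_j\le t]\le\Prob[N_t<j]+\Prob[N_t=j].
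\]
The starting state $k+1$ is symmetric to $k$. Thus $\dc(t)\le\Prob[N_t\le k]$. On the other hand, starting at $0$ shows that
\[
\da(n)=1\ \text{ if }n+1<k,\qquad\da(n)\ge\tfrac14(1+\lambda)|\lambda|^{n-k}\ \text{ if }n\ge k .
\]

First take $k=t+m+2$. We have $\Prob[N_t=t+i]\ge c\,t^{-1/2}e^{-i(i+1)/(2t)}$ for all $i\ge0$. Summing over $\lceil\sqrt t\rceil$ consecutive values of $i$ gives, for absolute constants $c_3,C_3>0$,
\begin{equation}\label{eq:low1}
\da(t+m)-\dc(t)\ge\Prob[N_t>t+m+2]\ge c_3e^{-C_3m^2/t}.
\end{equation}
Next let $t$ be large and $u:=\lceil2\sqrt{t\log t}\rceil$. Take $k=t-u$ and $\lambda=-1+1/(m+u+1)$. By Fact \ref{fact:LD},
\begin{equation}\label{eq:low2}
\da(t+m)-\dc(t)\ge\frac1{4e(m+u+1)}-t^{-2}.
\end{equation}
This proves the lower bound in (ii).

For (i), in view of \eqref{eq:low1} it remains to obtain a lower bound of order $1/m$. If $t$ is bounded or $m\le\sqrt t$, then \eqref{eq:low1} gives a positive constant. If $\sqrt t\le m\le\sqrt{t\log t/(2C_3)}$, it gives $c_3t^{-1/2}\ge c_3/m$. In the remaining range $u=O(m)$, and we use \eqref{eq:low2}. \qed

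\subsection{Proof of Proposition \ref{prop:half}}

The idea is to start Brownian motion with a small deficit of mass, and to cover this deficit by adding mass at a late time. The Poisson average sees the added mass. However, that mass has too little time to reach all the places to which the deficit has spread.

\emph{Step 1: adding mass at prescribed times.} Let $(\Omega_0,P_0,\pi_0)$ be a chain. Let $g_1,g_2,g_3\ge0$ be functions on $\Omega_0$ with $M:=\sum_i\E_{\pi_0}g_i>1$, and let $k_1,k_2,k_3\in\Z_+$. Put $F_n:=\sum_{i:\,k_i\le n}P_0^{n-k_i}g_i$. We claim that
\begin{equation}\label{eq:feed}
M\,\Err(t,m)\ge\E_{\pi_0}\Big(1-\frac{F_{t+m}+F_{t+m+1}}2\Big)_+-\E_{\pi_0}\big(1-\E F_{N_t}\big)_+ .
\end{equation}
View $P_0$ as a network with conductances $\pi_0(x)P_0(x,y)$. Add a vertex $*$ with a loop of weight $M-1$, joined to $\Omega_0$ by one edge of conductance $\eta$. Attach to each $x\in\Omega_0$ a path of length $\max_ik_i$, whose conductances are $\eta,\eta^2,\dots$ going outwards. For each $i$ and $x$, place initial mass $g_i(x)\pi_0(x)/M$ at distance $k_i$ from $x$ along its path.

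As $\eta\to0$, the stationary distribution tends to $\pi_0/M+(1-1/M)\delta_*$. The law of the walk at time $n$ tends to $F_n\pi_0/M$ on $\Omega_0$, and to $0$ at $*$. Now \eqref{eq:feed} follows from the formula $\|\nu-\pi\|_\TV=\sum_x(\pi(x)-\nu(x))_+$.

\emph{Step 2: the diffusive limit.} Fix a large $s$. Let $W_v$ be the semigroup of standard Brownian motion on a circle of length $s^2$, and let $Z$ be a standard normal variable. Define
\begin{gather*}
r:=s^{3/2}/240,\qquad B:=[-1,1],\qquad B':=[-r,r],\\
b:=(1-1/6400)s,\qquad\beta:=\Prob[b\le Z\le b+1].
\end{gather*}
Let $P_0$ be lazy simple random walk on $\lceil s^2(\sqrt t/2)^{1/2}\rceil$ equally spaced points of the circle. Take
\[
(g_1,g_2,g_3)=(1-\beta,\ \beta1_{B^c},\ 3\cdot1_{B'}),\qquad(k_1,k_2,k_3)=(0,\ \lfloor t-s\sqrt t/50\rfloor,\ \lfloor t+b\sqrt t\rfloor).
\]
Then $1<M\le4$. Let $t\to\infty$. By the central limit theorem, for $v\notin\{-s/50,b\}$ the function $F_{t+v\sqrt t+O(1)}$ converges to
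\[
f_v:=1-\beta+\beta\,1_{\{v>-s/50\}}W_{v+s/50}1_{B^c}+3\cdot1_{\{v>b\}}W_{v-b}1_{B'} .
\]
Also $(N_t-t)/\sqrt t$ converges in law to $Z$. By bounded convergence, the right side of \eqref{eq:feed} with $m=\lceil s\sqrt t\rceil$ tends to
\begin{equation}\label{eq:limit}
s^{-2}\int(1-f_s)_+\,dy-s^{-2}\int(1-\E f_Z)_+\,dy ,
\end{equation}
where the integrals are over the circle.

\emph{Step 3: estimates for large $s$.} On $B'$ we have $W_v1_{B'}\ge1/3$ for $v\le1$. So $\E f_Z\ge1-\beta+\beta=1$ on $B'$. We always have $1-f_v\le\beta$. Outside $B'$, and for $|v|<s/50$, we also have
\[
1-f_v\le\beta W_{v+s/50}1_B\le2\beta e^{-25(r-1)^2/(2s)}\le2\beta e^{-s^2/5000}.
\]
Since $\Prob[|Z|\ge s/50]\le2e^{-s^2/5000}$, it follows that $1-\E f_Z\le4\beta e^{-s^2/5000}$ on the whole circle.

Now let $s^{3/2}/60\le y\le s^{3/2}/60+1$. The distance from $y$ to $B'$ is at least $s^{3/2}/80$. Hence
\[
1-f_s(y)=\beta W_{51s/50}1_B(y)-3W_{s/6400}1_{B'}(y)\ge\beta e^{-s^2/7200}-6e^{-s^2/2}.
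\]
As $s\to\infty$ we have $\beta e^{-s^2/7200}=e^{-(c_*+o(1))s^2}$, where
\[
c_*:=\frac12\Big(1-\frac1{6400}\Big)^2+\frac1{7200}<\frac12 .
\]
So \eqref{eq:limit} is at least
\[
s^{-2}\big(\beta e^{-s^2/7200}-6e^{-s^2/2}\big)-4\beta e^{-s^2/5000}=e^{-(c_*+o(1))s^2}.
\]
Since $M\le4$, the proposition holds for any $c_0\in(c_*,1/2)$. \qed

\begin{thebibliography}{99}
\bibitem{AF} D. Aldous and J. A. Fill, \emph{Reversible Markov Chains and Random Walks on Graphs}, unfinished monograph, 2002.
\bibitem{AS} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, Wiley.
\bibitem{CS} G.-Y. Chen and L. Saloff-Coste, Comparison of cutoffs between lazy walks and Markovian semigroups, arXiv:1304.4587.
\bibitem{F} S. R. Foguel, On the ``zero-two'' law, \emph{Israel J. Math.} 10 (1971), 275--280.
\bibitem{HP} J. Hermon and Y. Peres, The power of averaging at two consecutive time steps: Proof of a mixing conjecture by Aldous and Fill, arXiv:1508.04836.
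\bibitem{HP2} J. Hermon and Y. Peres, A characterization of $L_2$ mixing and hypercontractivity via hitting times and maximal inequalities, arXiv:1609.07557.
\bibitem{McD} D. R. McDonald, On local limit theorem for integer-valued random variables, \emph{Theory Probab. Appl.} 24 (1979).
\bibitem{OS} D. Ornstein and L. Sucheston, An operator theorem on $L_1$ convergence to zero with applications to Markov kernels, \emph{Ann. Math. Statist.} 41 (1970), 1631--1639.
\bibitem{PS} Y. Peres and P. Sousi, Mixing times are hitting times of large sets, arXiv:1108.0133.
\bibitem{Sa} M. Sa\u{g}lam, Near log-convexity of measured heat in (discrete) time and consequences, \emph{FOCS 2018}, 967--978; arXiv:1808.06717.
\end{thebibliography}
\end{document}
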